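\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheoremstyle{thm}{10pt}{5pt}{\itshape}{}{\bfseries}{:}{.5em}{}
\newtheoremstyle{dfn}{10pt}{5pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{thm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{dfn}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Uniform Dilation and Quadratic Triangulations of Smooth 3-Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that there is one integer $c$ such that $cP$ has a regular unimodular flag
triangulation for every smooth lattice polytope $P$ of dimension three. For these polytopes
this makes the theorem of Knudsen, Mumford and Waterman uniform, including its assertion of
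regularity. The interior of the polytope is subdivided by a perturbed barrier function, and
the boundary is then added one lattice layer at a time. As an application, the $c$-th power
of any ample line bundle on a smooth projective toric threefold gives an embedding whose
ideal has a squarefree quadratic initial ideal.
\end{abstract}

\section{Introduction}

In \cite{KKMS} Knudsen, Mumford and Waterman proved that every lattice polytope $P$ has a
dilate $cP$ with a regular unimodular triangulation. Their factor $c$ depends on $P$, and it
is a well-known problem whether it can be chosen in terms of the dimension alone (see
\cite{HPPS}). A bound in terms of dimension and volume is given in \cite{HPPS}, and Liu
\cite{Liu} obtained unimodular triangulations for all $c$ beyond a threshold depending on
$P$. In dimension three, Kantor and Sarkaria \cite{KS} showed that $4P$ always has a
unimodular triangulation, and Santos and Ziegler \cite{SZ} extended this to almost all
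factors. These last results do not provide regularity, which is the property needed for
Gr\"obner bases and projective degenerations.

For smooth polytopes it is conjectured that no dilation is necessary. Following a suggestion
of Sturmfels (\cite{St2}, after Conjecture 2.9) and a question of Knutson (see \cite{HH}),
one expects that every smooth polytope has a {\it quadratic} triangulation, that is, one
which is regular, unimodular and flag. This is known for polygons \cite{BGT} and for smooth
reflexive polytopes of dimension at most nine \cite{CP}. In dimension three the integer
decomposition property, which is a much weaker statement, was recently proved by Curtis and
Liu (see \cite{HH}), and Haase and Huang \cite{HH} found regular unimodular triangulations of
all smooth polytopes with at most $50$ lattice points.

Our purpose is to prove the conjecture in dimension three up to an absolute factor:
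{\it there is an integer $c>0$ such that $cP$ has a quadratic triangulation for every smooth
$3$-polytope $P$.} No condition is imposed on the volume, on the number of facets or on the
normal bundles of the invariant curves. We do not obtain $c=1$, and we have not computed $c$.

It suffices to find a regular triangulation of a fixed dilate whose tetrahedra have bounded
volume. Away from the boundary we use a self-concordant barrier as height function.
Smoothness implies that the lattice is fine with respect to its Hessian, so the cells are
small. They can still have large volume where one lattice direction is much shorter than all
others, and we repair this by perturbing the heights along the lattice lines in that
direction. This method cannot reach the boundary, because the lattice slice next to a facet
may be arbitrarily larger than the facet and of quite a different shape. There we use that
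the subdivision of such a slice is well behaved along one line of slopes, given by the
direction of lattice width. This line allows us to start from a segment and to grow, row by
row, a subdivided polygon which is compatible with the slice and small enough to fit into
the facet.

{\bf Plan of the paper:}
Section \ref{basic} fixes notation. Section \ref{dilation} reduces the problem to a bound on
volumes. In Section \ref{polygons} we carry out the construction for polygons. The longest
part is Section \ref{interior}, which treats the interior, and in Section \ref{final} the
pieces are put together.

\section{Basic Facts for Smooth Polytopes}
\label{basic}

Let $M$ be a lattice of rank $d\in\{2,3\}$ with dual $N$, and let $\Delta$ be a smooth
complete fan in $N_\R$. We use the following notation and standard facts (see
\cite{Fulton}, \S\S\ 2.5, 3.4, 5.1).

\begin{itemize}
\setlength{\itemsep}{-2pt}
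\item $n_\rho$ is the primitive generator of the ray $\rho$. For real numbers $h=(h_\rho)$ we
put $p_\rho=n_\rho+h_\rho$ and $P_h=\{y\in M_\R\mid p_\rho(y)\ge0\text{ for all }\rho\}$.
\item For a cone $\tau$ of codimension one, let $\rho',\rho''$ be the rays which complete it
to maximal cones. There is a relation $n_{\rho'}+n_{\rho''}+\sum_{\rho\subset\tau}a_\rho
n_\rho=0$, and we set $\ell_\tau=h_{\rho'}+h_{\rho''}+\sum_{\rho\subset\tau}a_\rho h_\rho$.
\item If all $\ell_\tau\ge0$, we call $P_h$ a {\it $\Delta$-polytope}. Then
$\ell_\tau=\ell_\tau(P_h)$ is the lattice length of the possibly degenerate edge belonging to
$\tau$, and the $p_\rho$ belonging to a maximal cone vanish at a common vertex. If $h$ is
integral, $P_h$ is a lattice polytope.
\item The {\it smooth polytopes} with normal fan $\Delta$ are the lattice $\Delta$-polytopes
with all $\ell_\tau>0$.
\item If $P,P'$ are lattice $\Delta$-polytopes with $\ell_\tau(P')\ge\ell_\tau(P)$ for all
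$\tau$, then $P$ is a Minkowski summand of $P'$, and $P'$ contains a lattice translate of $P$.
\end{itemize}

\begin{lemma}
\label{loss}
Let $P$ be a smooth polytope with normal fan $\Delta$. Then $a_\rho\le\ell_\tau(P)$ for all
$\rho\subset\tau$. In particular, lowering each entry of any $h$ by an amount in $[0,r]$
lowers $\ell_\tau$ by at most $(d+1)\,r\,\ell_\tau(P)$.
\end{lemma}

\begin{proof}
Consider the $2$-face of $P$ which contains the edge of $\tau$ and on which $p_\rho$ is not
constant. The two neighbouring edges reach the line $p_\rho=1$, and the chord between them has
length $\ell_\tau(P)-a_\rho$, which must be nonnegative.
\end{proof}

\paragraph{Height functions:}
A height function $\omega$ on a lattice polytope is a real function on its lattice points.
For $u\in N_\R$ the {\it cell} $A_\omega(u)$ is the set of lattice points at which $\omega+u$
is minimal. The volume of a lattice simplex is always normalized with respect to the lattice
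in its affine span. We call $\omega$ {\it $B$-bounded} if every simplex with vertices in a
common cell has volume at most $B$. It is enough to check this for simplices of full
dimension, since the volume of a face divides that of the simplex. A small generic
perturbation of a $B$-bounded function induces a regular triangulation with volumes at most
$B$.

A {\it step} is an inclusion $P\subset P^+$ of lattice $\Delta$-polytopes obtained by raising
a single $h_\rho$ by one. The new lattice points lie in one hyperplane.

\begin{lemma}
\label{layer}
Let $P\subset P^+$ be a step at $\rho$. Extend a height function $\omega$ on $P$ by $H+\chi$,
where $\chi$ is a function on the new points and $H$ is a constant. Let $\omega'$ be a height
function on a lattice $\Delta$-polytope $P'$. If $H$ is large enough, then for every $u$ whose
cell in $P^+$ contains a new point, $A_\omega(u)$ and $A_{\omega'}(u)$ lie in the faces of $P$
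and $P'$ on which $n_\rho$ is minimal.
\end{lemma}

\begin{proof}
Write $u$ in the generators of a cone containing it, and let $\alpha\ge0$ be the coefficient
of $n_\rho$. Then $\min_{P^+}u=\min_Pu-\alpha$. So a new point can be minimal only if
$\alpha\ge H-C$, where $C$ depends only on $\omega$ and $\chi$. At a lattice point of $P$ or
$P'$ outside the stated face, $u$ exceeds its minimum by at least $\alpha$. For large $H$ this
is more than the variation of $\omega$ and $\omega'$.
\end{proof}

\section{Preliminaries on Dilation}
\label{dilation}

Dilating by $k$ is the same as refining the lattice by the factor $k$. We need the theorem of
Knudsen, Mumford and Waterman in its original form, for complexes.

\begin{theorem}[\cite{KKMS}, Chapter III, Theorem 4.1]
\label{kmw}
Let $U$ be a finite simplicial complex whose simplices carry affine lattices which contain
their vertices and are compatible with passing to faces. After refining the lattices by some
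factor, $U$ has a unimodular triangulation which is induced by a continuous function that is
convex and piecewise linear on each simplex of $U$.
\end{theorem}

If a regular triangulation of a polytope is refined by such a function, the result is again
regular. This applies in particular to barycentric subdivision.

We use two more facts. First, if a lattice polytope has a quadratic triangulation, then so has
any {\it chimney} over it, that is, the region between the graphs of two integral affine
functions $l\le l'$ (\cite{HPPS}, Theorem 2.8). Second, if the lattice points generate the
lattice, a height function induces a quadratic triangulation if and only if the corresponding
initial ideal of the toric ideal is generated by squarefree quadratic monomials (\cite{St1},
Theorem 8.3 and Corollary 8.9).

\begin{lemma}
\label{nested}
The simplex $\{p\in\R_{\ge0}^m\mid\sum p_i=m\}$ has a quadratic triangulation in which the
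supports of any two adjacent vertices are nested.
\end{lemma}

\begin{proof}
For a lattice point $p$ let $S(p)$ be its support and $\bar p=p-\mathbf 1_{S(p)}$. Let
$\Gamma$ be the convex hull of the points $(y,\mathbf e_S)$, where
$\emptyset\ne S\subset\{1,\dots,m\}$, $y\in\mathbb N^m$, $\sum y_i=m-|S|$, and the
$\mathbf e_S$ are unit vectors. It is an iterated chimney over a unimodular simplex, so it has
a quadratic triangulation, induced by a function $g$. For small $\varepsilon>0$ put
\begin{equation*}
\omega(p)=-|S(p)|-\varepsilon|S(p)|^2+\varepsilon^2g(\bar p,\mathbf e_{S(p)}).
\end{equation*}
Call a pair $p,q$ {\it good} if it has least total height among the pairs with the same sum
$x$. The first two terms are optimal exactly when the supports are $\{x_i\ge1\}$ and
$\{x_i\ge2\}$, and this can be attained because both sets have at most $m$ elements. Hence a
pair is good if and only if
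\begin{enumerate}[(i)]
\setlength{\itemsep}{-2pt}
\item the supports are nested and $\bar p,\bar q$ vanish outside the smaller one, and
\item the corresponding points of $\Gamma$ are equal or adjacent.
\end{enumerate}
In particular $p,p$ is good. Consider a pairwise good multiset of $k$ points with sum $x$. By
(i) its supports are the sets $\{x_i\ge j\}$ for $j=1,\dots,k$. So the sum of the corresponding
points of $\Gamma$ is determined by $x$, and by (ii) so are these points. Thus it is the only
pairwise good multiset with sum $x$, and therefore the only one of least height. It follows
that the initial ideal is generated by the pairs which are not good.
\end{proof}

\begin{proposition}
\label{reduction}
For every $B$ there is an integer $k>0$ with the following property. If a lattice
$3$-polytope $P$ has a $B$-bounded height function, then $kP$ has a quadratic triangulation.
\end{proposition}

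\begin{proof}
Choose a regular triangulation of $P$ with volumes at most $B$ and order its vertices. There
are finitely many isomorphism types of ordered lattice simplices of dimension at most three
and volume at most $B$. Take one simplex of each type and identify each of its faces with the
simplex of the type of that face. This gives a finite cell complex depending only on $B$, and
$P$ maps to it. Subdivide both sides barycentrically twice and refine the lattices by $144$.
The target becomes a simplicial complex $U$ as in Theorem \ref{kmw}, and each simplex of $P$
maps isomorphically, with its lattice, onto a simplex of $U$.

Pulling back a unimodular triangulation of $U$, we obtain a regular unimodular triangulation
$\mathcal T$ of $k_0P$. Its vertices are coloured by the $m$ vertices of the triangulation of
$U$, with distinct colours on each simplex. Both $k_0$ and $m$ depend only on $B$. Dilate by
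$m$, use the colours to identify each simplex with a face of the simplex of Lemma
\ref{nested}, and subdivide it accordingly. The result is regular and unimodular. Pairwise
adjacent vertices have nested carriers in $m\mathcal T$, so they lie in one simplex of
$m\mathcal T$, whose subdivision is flag. Hence $k=mk_0$ will do.
\end{proof}

\section{Pairs of Polygons}
\label{polygons}

In this section $d=2$, the fan is denoted by $\Sigma$, and a $\Sigma$-polygon may degenerate
to a segment or a point. Induction by moving the sides of a polygon goes back to
Fakhruddin's work on multiplication maps \cite{Fak}.

\begin{definition}
Height functions $\psi,\psi'$ on two lattice polygons are {\it $B$-compatible} if both are
$B$-bounded and $|\det(a-b,a'-b')|\le B$ whenever $a,b\in A_\psi(u)$ and
$a',b'\in A_{\psi'}(u)$ for the same $u$.
\end{definition}

If we place the polygons in adjacent lattice planes, this says that all simplices with
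vertices in $A_\psi(u)\cup A_{\psi'}(u)$ have volume at most $B$. The condition is invariant
under translating either polygon. A $1$-bounded function is $2$-compatible with itself.

\begin{lemma}
\label{strip}
Let $F\subset F^+$ be a step, and let $\psi$ on $F$ be $B$-compatible with $\psi'$ on a
lattice $\Sigma$-polygon. Let $\chi$ be a $B$-bounded function on the new row. Then the
extension of $\psi$ by $H+\chi$ is $B$-compatible with $\psi'$ for all large $H$.
\end{lemma}

\begin{proof}
Only cells with a new point have to be checked. By Lemma \ref{layer} such a cell lies in two
adjacent rows, and it has length at most $B$ in each of them. The corresponding cell of
$\psi'$ lies in a parallel row and has length at most $B$. All volumes in question are
therefore at most $B$.
\end{proof}

\paragraph{Rounding a path:}
Let $P_{h(t)}$ be a continuous path of $\Sigma$-polygons with $h(t)$ nondecreasing and
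integral at both ends. Starting from $h(0)$, raise a coordinate by one whenever
$h_\rho(t)$ reaches the next integer, breaking ties arbitrarily. Each vector obtained in this
way has the form $h(t)-\varepsilon$ with
\begin{equation}
\label{round}
0\le\varepsilon_\rho\le\min\{1,\ h_\rho(t)-h_\rho(0)\}.
\end{equation}
If the numbers $\ell_\rho$ stay nonnegative under all such changes, the two ends of the path
are joined by a sequence of steps.

\begin{lemma}
\label{width}
The lattice width of a smooth polygon with normal fan $\Sigma$ is attained by a ray generator
$v$ such that $-v$ is a ray generator or the sum of two adjacent ray generators.
\end{lemma}

\begin{proof}
Suppose that $an+bn'$ attains the lattice width, where $n,n'$ generate a cone of $\Sigma$,
$a\ge1$ and $b\ge0$. Since $n$ and $n'$ are minimal at the same vertex, the width of $an+bn'$
is at least $a$ times that of $n$ and at least $b$ times that of $n'$. Hence $a=1$, $b\le1$,
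and $n$ attains the lattice width. Put $v=n$ and apply the same argument to $-v$.
\end{proof}

\begin{proposition}
\label{seed}
Let $F_0$ be a smooth polygon with normal fan $\Sigma$, and let $v$ be a ray generator such
that $-v$ is a ray generator or the sum of two adjacent ones. Let $\psi$ be a $B$-bounded
function on a lattice $\Sigma$-polygon, and assume that $v$ varies by at most $B$ on each
cell $A_\psi(tv)$, $t\in\R$. Then there is a lattice $\Sigma$-polygon $C$ such that
\begin{enumerate}[(i)]
\setlength{\itemsep}{-2pt}
\item $C$ has a $1$-bounded height function $\theta$ which is $B$-compatible with $\psi$,
\item every lattice $\Sigma$-polygon $F$ with $\ell_\rho(F)\ge9\ell_\rho(F_0)$ for all $\rho$
is reached by steps from a lattice translate of $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma'$ be the smooth fan obtained by adding the ray of $-v$ if it is missing. This does
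not increase any $a_\rho$. Choose coordinates with $v(x,y)=-y$, so that $v$ belongs to the top
edge. The longest horizontal chord of $F_0$ has length $L\ge1$. Choose an integer $m$ with
$3L\le m\le4L$.

We start with the segment $[0,m]\times\{0\}$ and the function $\theta(x,0)=\delta x^2$. A cell
$A_\theta(u)$ consists of one point or of two consecutive points, and in the second case
$|u(1,0)|\le2m\delta$. For any set $A$ of lattice points, $\{u\mid A\subset A_\psi(u)\}$ is a
closed polyhedron and has closed image under $u\mapsto u(1,0)$. So for small $\delta>0$ the
second case implies $A_\psi(u)\subset A_\psi(tv)$ for some $t$. Thus $\theta$ is
$B$-compatible with $\psi$.

Let $w$ be the height of $3F_0$. For $0\le t\le w$ take the parts of its left and right
boundary which lie within vertical distance $t$ of the top edge. Translate them so that their
lower ends are $(0,0)$ and $(m,0)$, respectively, and join their upper ends. Because $m\ge3L$,
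the new top edge is at least as long as that of $3F_0$. We obtain a path of
$\Sigma'$-polygons $C_t=P_{h(t)}$ from the segment to a lattice polygon $C_w$, which is the sum
of $3F_0$ and a horizontal segment of length at most $m$.

On either side, at time $t$, some edges are complete, one edge is growing at the lower corner,
and the remaining ones have length zero. The complete edges are translated upwards along the
growing edge, hence outwards. The supporting lines of the other rays on that side pass through
the corner and have not moved. The top edge rises and the bottom edge is fixed. So $h(t)$ is
nondecreasing. We check that the path can be rounded.
\begin{itemize}
\setlength{\itemsep}{-2pt}
\item The top edge and the complete edges have length at least $3\ell_\rho(F_0)$, and they lose
at most $2+\max(a_\rho,0)\le3\ell_\rho(F_0)$.
\item A growing edge is affected only by its upper neighbour $\rho'$. Its length is
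$h_{\rho'}(t)-h_{\rho'}(0)$, which is at least $\varepsilon_{\rho'}$ by (\ref{round}).
\item The other lengths do not change.
\end{itemize}
Hence $C_w$ is reached from the segment by steps. If $\Sigma'=\Sigma$, put $C=C_w$. Otherwise
a step at $-v$ shortens the bottom edge by one and lengthens its neighbours, and we let $C$ be
the result of $m$ such steps. In both cases $C$ is the smallest $\Sigma$-polygon containing
$C_w$, and $\ell_\rho(C)\ge3\ell_\rho(F_0)$. Extend $\theta$ along all these steps, using
strictly convex functions on the new rows. Lemma \ref{strip}, applied to $\psi$ and also, with
$B=1$, to a point, gives (i).

A real translate of $C_w$, and hence of $C$, lies in $7F_0$. As $2F_0$ contains a fundamental
parallelogram, a lattice translate of $C$ lies in $9F_0$, and so one lies in $F$. The linear
path from this translate to $F$ is nondecreasing and has all lengths at least
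$3\ell_\rho(F_0)$. By Lemma \ref{loss} it can be rounded, which proves (ii).
\end{proof}

\section{The Interior of a Smooth Polytope}
\label{interior}

Let $P$ be a smooth $3$-polytope with normal fan $\Delta$ and let $r$ be a large integer. We
put
\begin{equation*}
\Pi=(4r+9)P=\{p_\rho\ge0\text{ for all }\rho\},\qquad Q=\{p_\rho\ge r\text{ for all }\rho\}.
\end{equation*}
By Lemma \ref{loss}, every polytope $\{p_\rho\ge k_\rho\}$ with integers $0\le k_\rho\le r$ is
smooth with normal fan $\Delta$ and has edge lengths at least $9\ell_\tau(P)$. Throughout this
section the constants in $O(\cdot)$ are independent of $P$ and $r$, and $o(\cdot)$ refers to
$r\to\infty$, uniformly in $P$.

\subsection{The Barrier Metric}

The universal barrier of Nesterov and Nemirovskii (\cite{NN}, Theorem 2.5.1) is a smooth
convex function $f$ on the interior of $\Pi$ which tends to infinity at the boundary. Its
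Hessian at $y$ defines a Euclidean norm $\norm{\cdot}_y$ with the following properties, where
$t=\norm{z-y}_y$ and $\nu$ is an absolute constant (\cite{Nes}, Theorems 4.1.5--4.1.7 and
4.2.5).
\begin{enumerate}[(B1)]
\setlength{\itemsep}{-2pt}
\item If $t<1$, then $z$ is interior to $\Pi$ and
$(1-t)\norm{w}_y\le\norm{w}_z\le(1-t)^{-1}\norm{w}_y$. In particular
$|n_\rho(w)|\le p_\rho(y)\norm{w}_y$.
\item If $z\in\Pi$ and $df_y(z-y)\ge0$, then $t\le\nu$.
\item $f(z)\ge f(y)+df_y(z-y)+t-\log(1+t)$.
\end{enumerate}
Let $\lambda_1(y)\le\lambda_2(y)\le\lambda_3(y)$ be the successive minima of $M$ for this norm.
Recall that $M$ has a {\it reduced basis} with norms $O(\lambda_i)$, in which the $i$-th
coordinate of $w$ is $O(\norm{w}/\lambda_i)$. Moreover, by Mahler's transference theorem, the
last minimum of a lattice times the first minimum of its dual is $O(1)$ (see \cite{Cas},
Chapter VIII). Points at distance $o(1)$ have the same norm up to a factor $1+o(1)$, and among
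such points we omit $y$ from the notation.

\begin{lemma}
\label{fine}
There is an absolute constant $K\ge10$ such that for all $y\in Q$:
\begin{enumerate}[(i)]
\setlength{\itemsep}{-2pt}
\item $\lambda_3(y)=O(1/r)$.
\item If $V$ is spanned by lattice vectors of norm at most $\lambda_3(y)/K$, then $y+w\in Q$
for all $w\in V$ with $\norm{w}_y\le1/2$.
\item The smallest face of $Q$ containing $y$ has a lattice point at distance $O(\lambda_3)$
from $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0\ne n\in N$, and let $t$ be the maximum of $n$ on the Macbeath region
$\{w\mid y\pm w\in\Pi\}$. By linear programming duality, $n=\sum\alpha_\rho n_\rho$ with
$t=l(y)$, where $l=\sum|\alpha_\rho|p_\rho$. Let $z$ be a vertex of $\Pi$ minimizing $l$, with
primitive edge vectors $e_1,e_2,e_3$. By smoothness $y=z+\sum y_ie_i$ with $y_i\ge r$. Thus
$l(z)\le l(z+re_i)\le t$, and since $z+re_i\in\Pi$,
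\begin{equation*}
r\,|n(e_i)|\le l(z+re_i)+l(z)\le2t.
\end{equation*}
Some $n(e_i)$ is a nonzero integer, so $t\ge r/2$. By (B2) the Macbeath region lies in the
ball of radius $\nu$. Hence $n$ has dual norm at least $r/2\nu$, and transference gives (i).

Call $\rho$ {\it near} if $p_\rho(y)\le2r$. By (B1) the other inequalities of $Q$ hold on the
ball of radius $1/2$ about $y$. For near $\rho$ we have $|n_\rho(w)|=O(\norm{w}/\lambda_3)$. If
$K$ is large, these $n_\rho$ therefore vanish on $V$, which proves (ii).

(iii) Consider the inequalities $p_\rho\ge r$ for near $\rho$, with equality wherever it holds
at $y$. In a reduced basis this system has bounded integer coefficients. It has an integral
solution, namely a vertex of the face. By the proximity theorem of \cite{CGST}, Theorem 1,
every real solution differs from an integral one, in each coordinate, by at most three times
the largest subdeterminant.
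\end{proof}

Let $G$ be a face of $Q$ and let $y$ minimize $f+u$ on $G$. The differential of $f+u$ vanishes
along the smallest face containing $y$, so by (iii) the minimum over the lattice points of $G$
exceeds the value at $y$ by $O(\lambda_3^2)$. Together with (B3) and (i) this shows:
\begin{equation}
\label{close}
\begin{minipage}{0.85\textwidth}
a point of $G$ at which $f+u$ exceeds its minimum over $G\cap M$ by $O(\lambda_3^2)$ has
distance $O(\lambda_3)$ from $y$.
\end{minipage}
\end{equation}
Here $\lambda_3$ may be evaluated at the point or at $y$, because (B3) first gives distance
$o(1)$.

\subsection{Low Points}

If $\lambda_2(y)>K\lambda_1(y)$, the shortest lattice vector $e=e(y)$ is unique up to sign. We
fix a sign for each direction. Let $Y$ be the set of those $y\in Q$ which satisfy this
inequality and lie in $M+\R e(y)$. By a {\it line} we mean a lattice line in the direction
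$e$. If $a\in Y$ and $\lambda_2(a)\ge2K\lambda_1(a)$, then by (B1) and Lemma \ref{fine} (ii) the
segment of radius $1/4$ about $a$ on its line lies in $Y$, with the same $e$.

\begin{definition}
A point $a\in Y\cup(Q\cap M)$ is {\it low} for $u\in N_\R$ if
\begin{equation*}
(f+u)(a)\le\min_{Q\cap M}(f+u)+\lambda_2(a)^2.
\end{equation*}
A point $a\in Y$ is {\it critical} for $u$ if the derivative of $f+u$ along $e$ vanishes
at $a$.
\end{definition}

\begin{lemma}
\label{clusters}
For every $u$, one of the following holds.
\begin{enumerate}[(i)]
\setlength{\itemsep}{-2pt}
\item The low points form one cluster of diameter $O(\lambda_2)$.
\item The lattice vectors of norm at most $2\lambda_2$ span a plane $V$. The low points lie in
two adjacent lattice planes parallel to $V$ and form a cluster of diameter $O(\lambda_2)$ in
each. At these points $d(f+u)|_V$ has norm $O(\lambda_2)$.
\end{enumerate}
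\end{lemma}

\begin{proof}
Let $y$ minimize $f+u$ on $Q$, and let $\mu$ be the minimum over $Q\cap M$. By (\ref{close})
the low points are at distance $O(\lambda_3)$ from $y$, so (i) holds if
$\lambda_3(y)\le2K\lambda_2(y)$. Otherwise $V$ is a plane, and consecutive lattice planes
parallel to it have distance at least $\lambda_3-\lambda_2\ge\lambda_3/2$.

Suppose that such a plane contains a point of $Q$ with value at most $\mu+2\lambda_2^2$. By
Lemma \ref{fine} (ii) and (\ref{close}), the restriction of $f+u$ to this plane has a critical
point near $y$, and there is a lattice point of $Q$ in the plane at distance at most
$(1+o(1))\lambda_2$ from it. So the critical value is at least $\mu-\lambda_2^2$, and the low
points in the plane have distance $O(\lambda_2)$ from the critical point.

If two low points were $j\ge2$ planes apart, then the segment joining them would meet the
plane next to the first one at a point with value at most
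\begin{equation*}
\mu+(1+o(1))\lambda_2^2-(1-o(1))\,\frac{j-1}{2j^2}\Big(\frac{j\lambda_3}{2}\Big)^2
<\mu-\lambda_2^2,
\end{equation*}
which we have just excluded.
\end{proof}

Let $a_0,\dots,a_3\in Y$ be low for the same $u$, with images affinely spanning $M_\R/\R e$.
The signed areas $k_i$ of the four triangles formed by these images are integers with
$\sum k_i=0$ and $\sum k_ia_i\in\R e$. If the $a_i$ are lattice points, this vector is $\pm e$
times the volume of their convex hull.

\begin{lemma}
\label{quadruple}
We have $k_i=O(1)$. If the $a_i$ are also critical for $u$, then
$\norm{\sum k_ia_i}=o(\lambda_2)$.
\end{lemma}

\begin{proof}
Modulo $e$, differences within a cluster have bounded coordinates in a reduced basis, and two
clusters lie in adjacent rows. This bounds the areas. The $k_i$ sum to zero on each cluster.
For two critical points $a_i,a_j$ in one cluster, $df(e)$ takes the same value at both, so by
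(B1) the inner product of $a_i-a_j$ with $e/\norm{e}$ is $o(\lambda_2)$. The same then holds
for $\sum k_ia_i$, which is a multiple of $e$.
\end{proof}

Let $R$ be a large constant. It will be fixed later, before $r$.

\begin{lemma}
\label{valence}
Let $a\in Y$ with $\lambda_2\ge2K\lambda_1$. Consider all $b\in Y$ which, for some $u$, are low
together with a point $a'$ on the line of $a$ with $\norm{a'-a}\le10R\lambda_2$. For large $r$,
these points lie on a number of lines which is bounded independently of $R$.
\end{lemma}

\begin{proof}
Distinct lines have distance at least $\lambda_2/2$. This settles the case where $b$ is in the
cluster of $a'$. Otherwise $b$ lies in one of the two lattice planes adjacent to $a+V$. Let
$(a',b)$ and $(a'',b')$ be two such pairs with $b,b'$ in the same plane. By Lemma
\ref{clusters} (ii), $df_{b'}-df_b$ and $df_{a''}-df_{a'}$ agree on $V$ up to $O(\lambda_2)$.
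By (B1) this gives $b'-b=a''-a'+O(\lambda_2)+o(R\lambda_2)$. Thus $b'-b=O(\lambda_2)$ modulo
$\R e$.
\end{proof}

\subsection{The Perturbation}

\begin{proposition}
\label{core}
For all large $r$ there is an $O(1)$-bounded height function $\omega$ on $Q$ with
$|\omega-f|\le\lambda_2^2/10$.
\end{proposition}

The proof occupies this subsection. On each segment in $Y$ we use the slope $\sigma=-df(e)$ as
a coordinate. A point is critical for $u$ exactly when $\sigma=u(e)$.

\paragraph{Tests:}
The set $Z=\{a\in Y\mid\lambda_2\ge3K\lambda_1\}$ is compact. Given a point of $Z$ with slope
$\sigma_0$ and minima $\lambda_1,\lambda_2$, we write $\sigma=\sigma_0+R\lambda_1\lambda_2s$. A
unit change of $s$ corresponds to the distance $(1+o(1))R\lambda_2$. Choose {\it base points}
in $Z$ one after another, each outside the intervals $|s|<1$ about the earlier ones, until
these intervals cover $Z$.

A {\it test} consists of a base point and four distinct lines, not contained in a plane, the
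first of which passes through the base point. We require that for some $u$ the four lines carry
low critical points, the first of them in the interval $|s|\le1$ about the base point. We
continue these to points $a_i(\sigma)$ of slope $\sigma$ for $|s|\le3$, and put
\begin{equation*}
D(\sigma)=\sum_ik_i\,(f+u)(a_i(\sigma)),\qquad\text{where }u(e)=\sigma.
\end{equation*}
This depends only on $\sigma$. Differentiation gives
\begin{equation*}
D'(\sigma)\,e=\sum_ik_ia_i(\sigma),\qquad
D''(\sigma)=-\sum_ik_i\norm{e}_{a_i(\sigma)}^{-2}=o(\lambda_1^{-2}).
\end{equation*}
By Lemma \ref{quadruple}, the first two derivatives of $D/\lambda_2^2$ with respect to $s$ are
$o(1)$, and we may assume that they are at most $1$ in absolute value. Here and below
$\lambda_1,\lambda_2$ are taken at the base point of the test.

Two tests {\it meet} if they have a point $a_i(\sigma)$ in common. By Lemma \ref{valence}, each
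base point carries boundedly many tests and each test meets boundedly many others, with bounds
independent of $R$. Two tests which meet are {\it equivalent} if their vectors $(k_i)$,
considered as functions on the set of lines, are proportional.

For a function $\gamma$ on $Y$ and a test we set
\begin{equation*}
D^\gamma=D+\sum_ik_i\gamma(a_i(\sigma)),\qquad x^\gamma=D^\gamma/\lambda_2^2.
\end{equation*}
We shall find a smooth $\gamma$, supported on the segments used by the tests, such that
$|\gamma|\le\lambda_2^2/20$, the first two $s$-derivatives of $\gamma/\lambda_2^2$ are $O(1)$,
and every test satisfies
\begin{equation}
\label{flat}
\Big(\frac{dx^\gamma}{ds}\Big)^2=O(|x^\gamma|)\qquad\text{for }|s|\le1.
\end{equation}
All these bounds will be independent of $R$.

\paragraph{Separating the zeros:}
Fix a smooth function with values in $[0,1]$ which equals $1$ for $|s|\le2$ and has support in
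$|s|<3$. For each test and each of its lines, put $\xi\lambda_2^2$ times this function on that
line, where the coefficients $\xi$ are independent and uniform in $[-\kappa,\kappa]$. Let
$\gamma_0$ be the sum, and fix $\kappa>0$ so small that $|\gamma_0|\le\lambda_2^2/40$. Write
$x=x^{\gamma_0}$.

For two inequivalent tests which meet, consider the event that at some slope both have
$|s|\le2$ and $|x|\le\eta$. At a fixed slope in this range the values of
$\gamma_0/\lambda_2^2$ at the distinct points of the two tests are independent and have bounded
densities. The two integer vectors $(k_i)$ are linearly independent, so both values $|x|$ are at
most $2\eta$ with probability $O(\eta^2)$. As $dx/ds=O(1)$, it suffices to look at $O(1/\eta)$
slopes. The event therefore has probability $O(\eta)$. It shares variables with boundedly many
other events of this kind. The Lov\'asz local lemma (\cite{AS}, Corollary 5.1.2) says that
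finitely many events of probability at most $p$, each depending on at most $q$ others, can be
avoided simultaneously if $3p(q+1)\le1$. So for a small absolute constant $\eta>0$ we can fix
$\gamma_0$ such that none of them occurs.

\paragraph{Flattening the zeros:}
Let $\beta$ be a smooth function with values in $[0,1]$ which equals $1$ on $[-1,1]$ and has
support in $(-2,2)$. Let $0<\eta'<\eta/2$. At each slope, and for each class of equivalent tests
defined there, put
\begin{equation*}
w=1-\prod\big(1-\beta(s)\,\beta(x/\eta')\big),
\end{equation*}
where the product runs over the class. Choose a test in the class and add
$-wD^{\gamma_0}k_i/\sum_jk_j^2$ at its points $a_i(\sigma)$. This does not depend on the choice.
Let $\gamma$ be the sum of $\gamma_0$ and all these corrections. The corrections are smooth and of
size $O(\eta'\lambda_2^2)$. We fix $\eta'$ so small that $|\gamma|\le\lambda_2^2/20$ and
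$|x^\gamma-x|\le\eta/2$ for all tests. The first two $s$-derivatives of $\gamma/\lambda_2^2$,
$w$ and $x^\gamma$ are then $O(1)$.

We verify (\ref{flat}). If $|x|>\eta$, then $|x^\gamma|\ge\eta/2$ and there is nothing to
prove. If $|x|\le\eta$, then by the choice of $\gamma_0$ only the class of the given test
contributes near this slope, so that $x^\gamma=(1-w)x$. For $|x|<\eta'$ this vanishes
identically nearby. For $\eta'\le|x|\le\eta$ we use that a nonnegative function with bounded
second derivative satisfies $(g')^2=O(g)$ (Glaeser's inequality \cite{Gla}). Applied to
$g=1-w$, it gives
\begin{equation*}
\Big(\frac{dx^\gamma}{ds}\Big)^2=O(1-w)=O(|x^\gamma|).
\end{equation*}

\paragraph{The height function:}
We add $\gamma$ to the Legendre transform of $f$ along each line. Explicitly, with primes
denoting derivatives in $\sigma$, we set
\begin{equation*}
\tilde a=a+\gamma'e,\qquad\omega(\tilde a)=f(a)+\gamma-\sigma\gamma'
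\end{equation*}
for $a\in Y$, and $\omega=f$ elsewhere. We have $da/d\sigma=-e/\norm{e}_a^2$ and
$\gamma''=O(R^{-2}\lambda_1^{-2})$. For large $R$ the map $a\mapsto\tilde a$ is therefore a
diffeomorphism of each segment, equal to the identity outside the support of $\gamma$. The
derivative of $\omega$ along $e$ at $\tilde a$ is $-\sigma$, and its second derivative lies
between $\lambda_1^2/2$ and $2\lambda_1^2$. Furthermore $\norm{\tilde a-a}=O(\lambda_2/R)$ and
$\omega(\tilde a)-f(\tilde a)=\gamma+O(\lambda_2^2/R^2)$. We now fix $R$ so large that all this
holds and $|\omega-f|\le\lambda_2^2/10$. For a test and $u(e)=\sigma$ we get
\begin{equation}
\label{newD}
D^\gamma=\sum_ik_i(\omega+u)(\tilde a_i),\qquad(D^\gamma)'\,e=\sum_ik_i\tilde a_i.
\end{equation}

\begin{proof}[Proof of Proposition \ref{core}]
Let $z_0,\dots,z_3\in A_\omega(u)$ span a tetrahedron. By (\ref{close}) and the bound on
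$\omega-f$, the function $f+u$ exceeds its minimum over $Q\cap M$ by at most $\lambda_2^2/4$ at
these points. In particular they are low.

Suppose that $\lambda_2\le5K\lambda_1$ at $z_0$. Then differences within a cluster have bounded
coordinates in a reduced basis. As two clusters lie in adjacent lattice planes, the volume is
$O(1)$ in both cases of Lemma \ref{clusters}.

Otherwise the $z_i$ and their neighbours $z_i\pm e$ lie in $Y$. Along the line of $z_i$, the
function $\omega+u$ has its minimum at a point $\tilde a_i$ between $z_i-e$ and $z_i+e$, where
its value is smaller than at $z_i$ by $O(\lambda_1^2)$. The corresponding points $a_i$ are
critical for $u$, and they are low since $(f+u)(a_i)\le(f+u)(z_i)$. If two of the lines
coincide, then $\sum k_i\tilde a_i=0$. If not, then since $a_0\in Z$ the four lines belong to a
test with $|s|\le1$. The function $\omega+u$ takes the same value at all $z_i$, so
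$D^\gamma=O(\lambda_1^2)$ by (\ref{newD}). Now (\ref{flat}) yields
\begin{equation*}
\Big\lVert\sum_ik_i\tilde a_i\Big\rVert
=O\Big(\lambda_2\Big|\frac{dx^\gamma}{ds}\Big|\Big)=O\big(\sqrt{|D^\gamma|}\big)=O(\lambda_1).
\end{equation*}
In either case $\norm{\sum k_iz_i}=O(\lambda_1)$. This vector is $\pm e$ times the volume, so
the volume is $O(1)$.
\end{proof}

\subsection{The Facets of $Q$}

Let $G$ be a facet of $Q$, and let $G^+$ be the intersection of $\Pi$ with the plane of $G$. Both
are smooth polygons with the same normal fan as the corresponding facet of $P$. Choose $v$ for
$G^+$ as in Lemma \ref{width}, and let $\psi$ be the restriction of $\omega$ to $G$.

\begin{proposition}
\label{ruling}
On each cell $A_\psi(tv)$, $t\in\R$, the function $v$ varies by $O(1)$.
\end{proposition}

\begin{proof}
We only use that $v$ attains the lattice width of $G^+$, so we may assume $t\ge0$. Norms and dual
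norms now refer to the plane of $G$. For an interior point $y$ of $G^+$ put
$\delta(y)=v(y)-\min_{G^+}v$. By (B1) the dual norm of $v$ at $y$ is at most $\delta(y)$.

Let $y_t$ minimize $f+tv$ on $G^+$. By (B2) the cap $\{z\in G^+\mid v(z)\le v(y_t)\}$ lies within
distance $\nu$ of $y_t$. It contains a homothetic copy of $G^+$ on which $v$ varies by
$\delta(y_t)$, and every nonzero integral linear form varies on this copy by at least as much.
Hence
\begin{equation}
\label{dual}
\text{every nonzero integral linear form has dual norm at least $\delta(y_t)/2\nu$ at $y_t$.}
\end{equation}

Suppose that $\delta(y_t)\ge4\nu r$. Then (B1) and (\ref{dual}) give $p_\rho(y_t)\ge2r$ for all
sides $\rho$ of $G^+$, so $G$ contains the disc of radius $1/2$ about $y_t$. By transference the
second minimum $\lambda$ of the lattice in this plane is $O(1/\delta(y_t))$, and
$\lambda_2\le\lambda$. There is a lattice point of $G$ within distance $\lambda$ of $y_t$. By (B3)
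and $|\omega-f|\le\lambda_2^2/10$, the cell $A_\psi(tv)$ lies within distance $O(\lambda)$ of
$y_t$. So $v$ varies on it by $O(\lambda\,\delta(y_t))=O(1)$.

For the remaining $t$, let $y$ minimize $f+tv$ on $G$. We claim that $\delta(y)=O(r)$. If
$\delta(y_0)\ge4\nu r$, this holds because $v(y)$ is nonincreasing in $t$ and $y=y_t$ at the
moment when $\delta(y_t)=4\nu r$. If $\delta(y_0)<4\nu r$, it holds because by (B2) all of $G^+$
lies within distance $\nu$ of $y_0$. By (\ref{close}) the cell lies within distance
$O(\lambda_3)=O(1/r)$ of $y$, and the assertion follows.
\end{proof}

\section{Quadratic Triangulations of Dilated Smooth 3-Polytopes}
\label{final}

It remains to pass from $Q$ to $\Pi$. For this we keep, for each facet, one small polygon from
which all new layers parallel to that facet are grown.

\begin{theorem}
\label{main}
There is an integer $c>0$ such that $cP$ has a regular unimodular flag triangulation for every
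smooth lattice polytope $P$ of dimension three.
\end{theorem}

\begin{proof}
Fix $r$ so large that the results of Section \ref{interior} hold, and let $B\ge2$ be a common
bound in Propositions \ref{core} and \ref{ruling}. Both numbers are independent of $P$. For each
ray $\rho$ apply Proposition \ref{seed} to the corresponding facet $F_0$ of $P$ and to the
restriction of $\omega$ to the corresponding facet of $Q$. We obtain a polygon $C_\rho$ with a
$1$-bounded height function $\theta_\rho$.

Go from $Q$ to $\Pi$ by steps, in any order. All polytopes on the way are smooth with normal fan
$\Delta$ and have edge lengths at least $9\ell_\tau(P)$. We extend $\omega$ at each step so as to
preserve the following two properties, which hold for $Q$:
\begin{enumerate}[(i)]
\setlength{\itemsep}{-2pt}
\item $\omega$ is $B$-bounded,
\item for every $\rho$, the restriction of $\omega$ to the facet of $\rho$ is $B$-compatible with
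$\theta_\rho$.
\end{enumerate}
Consider a step at $\rho$. Let $\psi$ be the restriction of $\omega$ to the old facet, and let $F$
be the new facet. The function $\theta_\rho$ is $B$-compatible with $\psi$ and with itself. By
Proposition \ref{seed} (ii), $F$ is reached by steps from a translate of $C_\rho$. Applying Lemma
\ref{strip} at each of them, with strictly convex functions on the new rows, we obtain a function
$\chi$ on $F$ which is $B$-compatible with both $\psi$ and $\theta_\rho$.

Extend $\omega$ by $H+\chi$ with $H$ large. By Lemma \ref{layer}, every cell which contains a new
point lies in the union of a cell of $\chi$ and the cell of $\psi$ with the same slope. This gives
(i). Property (ii) holds for $\rho$ by construction. A facet adjacent to $F$ gains one row, on
which $\chi$ is $B$-bounded, so (ii) is preserved there by Lemma \ref{strip} if $H$ is large. The
other facets do not change.

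Thus $\Pi=(4r+9)P$ has a $B$-bounded height function. With $k$ as in Proposition
\ref{reduction}, the theorem holds for $c=(4r+9)k$.
\end{proof}

The correspondence between triangulations and initial ideals recalled in Section \ref{dilation}
now gives:

\begin{corollary}
Let $X$ be a smooth projective toric threefold over a field, let $L$ be an ample line bundle on
$X$, and let $c$ be as in Theorem \ref{main}. Then the ideal of $X$ in the embedding by the
complete linear system of $L^{\otimes c}$ has a Gr\"obner basis of quadrics with squarefree
initial terms.
\end{corollary}

\begin{thebibliography}{KKMS}

\bibitem[AS]{AS} N.~Alon and J.~H.~Spencer, {\it The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem[BGT]{BGT} W.~Bruns, J.~Gubeladze and N.~V.~Trung, Normal polytopes, triangulations, and
Koszul algebras, {\it J. Reine Angew. Math.} 485 (1997), 123--160.

\bibitem[Cas]{Cas} J.~W.~S.~Cassels, {\it An Introduction to the Geometry of Numbers}, Springer,
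1959.

\bibitem[CGST]{CGST} W.~Cook, A.~M.~H.~Gerards, A.~Schrijver and \'E.~Tardos, Sensitivity theorems
in integer linear programming, {\it Math. Programming} 34 (1986), 251--264.

\bibitem[CP]{CP} D.~Corey and S.~Payne, Quadratic triangulations of smooth reflexive polytopes,
arXiv:2612.09770.

\bibitem[Fak]{Fak} N.~Fakhruddin, Multiplication maps of linear systems on smooth projective toric
surfaces, arXiv:math/0208178.

\bibitem[Ful]{Fulton} W.~Fulton, {\it Introduction to Toric Varieties}, Princeton University Press,
1993.

\bibitem[Gla]{Gla} G.~Glaeser, Racine carr\'ee d'une fonction diff\'erentiable, {\it Ann. Inst.
Fourier} 13 (1963), 203--210.

\bibitem[HH]{HH} C.~Haase and K.~Huang, Smooth 3-polytopes, arXiv:2612.37894.

\bibitem[HPPS]{HPPS} C.~Haase, A.~Paffenholz, L.~C.~Piechnik and F.~Santos, Existence of unimodular
triangulations -- positive results, {\it Mem. Amer. Math. Soc.} 270 (2021), no.~1321.

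\bibitem[KS]{KS} J.-M.~Kantor and K.~S.~Sarkaria, On primitive subdivisions of an elementary
tetrahedron, {\it Pacific J. Math.} 211 (2003), 123--155.

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, {\it Toroidal
Embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[Liu]{Liu} G.~Liu, Unimodular triangulations of sufficiently large dilations,
arXiv:2112.04654.

\bibitem[Nes]{Nes} Yu.~Nesterov, {\it Introductory Lectures on Convex Optimization}, Kluwer, 2004.

\bibitem[NN]{NN} Yu.~Nesterov and A.~Nemirovskii, {\it Interior-Point Polynomial Algorithms in
Convex Programming}, SIAM, 1994.

\bibitem[SZ]{SZ} F.~Santos and G.~M.~Ziegler, Unimodular triangulations of dilated 3-polytopes,
{\it Trans. Moscow Math. Soc.} 74 (2013), 293--311.

\bibitem[St1]{St1} B.~Sturmfels, {\it Gr\"obner Bases and Convex Polytopes}, Amer. Math. Soc., 1996.

\bibitem[St2]{St2} B.~Sturmfels, Equations defining toric varieties, in {\it Algebraic Geometry,
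Santa Cruz 1995}, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 437--449.

\end{thebibliography}

\end{document}
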